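\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\IH}{\mathbb H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\bX}{\mathbf X}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bh}{\mathbf h}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\mathrm d}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}

\title{A short proof of the central limit theorem\\ for the averaged Adam optimizer}
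\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Dereich and Jentzen proved that averages of the Adam iterates are asymptotically normal, with rate $n^{-1/2}$, on the event that the iterates converge to an attracting zero of the Adam vector field. We give a short, self-contained proof. It rests on the observation that the Adam update, viewed as a function on a Hilbert space of histories, has a globally Lipschitz continuous derivative. The proof also removes the non-degeneracy assumption on the innovations and lowers the moment assumption from $p>2$ to $p=2$.
\end{abstract}

\tableofcontents

\section{Introduction}

The Adam optimizer of Kingma \& Ba~\cite{KB} is the default variant of \emph{stochastic gradient descent} (SGD) in large parts of machine learning. It is harder to analyse than SGD because each step depends on all earlier stochastic gradients. These enter nonlinearly, through two moving averages that keep fluctuating as the step-sizes $\gamma_n$ tend to zero.

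Dereich \& Jentzen~\cite{DJ24} identified the averaged drift of the algorithm, the \emph{Adam vector field}. They showed that near an attracting zero $\theta^*$ of this field the iterates $\theta_n$ have an error of order $\sqrt{\gamma_n}$. For SGD it is classical that averaging the iterates improves this order to $n^{-1/2}$ (see \cite{Rup,PJ}). In \cite{DJ26} Dereich \& Jentzen established the corresponding \emph{central limit theorem} (CLT) for Adam: on the event $\{\theta_n\to\theta^*\}$, the scaled error
\begin{equation}
\sqrt n\,\Bigl(\frac1n\sum_{k=1}^n\theta_k-\theta^*\Bigr)
\end{equation}
converges weakly to an explicit centered normal distribution.

Their proof has three demanding parts. First, it uses a perturbation estimate that blows up when the second moment estimate of Adam is small. This singularity is handled by a non-degeneracy assumption, a coupling, the FKG inequality, and exceptional events on logarithmic time windows. Second, the error bound for $\theta_n$ is imported from the main theorem of \cite{DJ24}. Third, the averages are represented through products of matrices whose asymptotics must be controlled.

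The contribution of this work is a proof that needs none of these parts. The singularity turns out to be absent: the Adam update has a globally Lipschitz continuous derivative with respect to the history (Lemma~\ref{le:g}). As a result, a small correction turns Adam into a Robbins--Monro scheme with a remainder of order $\gamma_n$. Expanding a square in this recursion gives the error bound, and summing the same recursion by parts gives the CLT. The only limit theorems we quote are the martingale CLT and the ergodic theorem.

This article is organized as follows. Section~\ref{sec:main} states the result, discusses earlier work, and outlines the argument. Section~\ref{sec:corr} treats the smoothness of the update and the martingale correction. Section~\ref{sec:tech} derives the corrected recursion and the error bound. Section~\ref{sec:clt} records the martingale CLT, and Section~\ref{sec:proof} completes the proof.

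\section{Main result: CLT for the averaged Adam optimizer}\label{sec:main}

We use the setting of \cite{DJ26}. Let $d\in\N$, let $|\cdot|$ be the Euclidean norm, and let $\dagger$ denote transposition. An \emph{innovation} $(X,U)$ consists of a random variable $U$ with values in a measurable space $\mathcal U$ and a product measurable map $X\colon\R^d\times\mathcal U\to\R^d$. We fix independent copies $(U_n)_{n\in\Z}$ of $U$ on a probability space $(\Omega,\cF,\P)$ and put $\cF_n=\sigma(U_k:k\le n)$. We also fix \emph{damping factors} $\alpha,\beta\in[0,1)$ and $\epsilon\in(0,\infty)$ with $\alpha<\sqrt\beta$, and a decreasing sequence $(\gamma_n)_{n\in\N}$ of positive \emph{step-sizes}.

\begin{defi}[Adam optimizer]
Given $\theta_0,m_0\in\R^d$ and $v_0\in[0,\infty)^d$, the \emph{Adam algorithm} is defined for $n\in\N$, with all operations taken componentwise, by
\begin{equation}\label{eq:adam}
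\begin{aligned}
m_n&=\alpha m_{n-1}+(1-\alpha)X(\theta_{n-1},U_n),
& Z_n&=\frac{m_n}{\epsilon+\sqrt{v_n/(1-\beta^n)}},\\
v_n&=\beta v_{n-1}+(1-\beta)X(\theta_{n-1},U_n)^2,\qquad
& \theta_n&=\theta_{n-1}+\gamma_nZ_n .
\end{aligned}
\end{equation}
\end{defi}

\begin{defi}[History space and effective action]
Let $\IH^d$ be the Hilbert space of $\R^d$-valued sequences $\bx=(x_k)_{k\le0}$ with
\begin{equation}
\|\bx\|^2:=(1-\beta)\sum_{k\le0}\beta^{-k}|x_k|^2<\infty .
\end{equation}
For $\bz\in\IH^1$ put $\mu(\bz)=(1-\alpha)\sum_{k\le0}\alpha^{-k}z_k$. The \emph{effective action} $g\colon\IH^d\to\R^d$ has the components
\begin{equation}
g^{(i)}(\bx)=\frac{\mu(\bx^{(i)})}{\epsilon+\|\bx^{(i)}\|},\qquad i\in\{1,\dots,d\},
\end{equation}
where $\bx^{(i)}\in\IH^1$ is the sequence of $i$-th coordinates of $\bx$.
\end{defi}

\begin{defi}[Adam vector field and martingale correction]
Let $\theta\in\R^d$ satisfy $\E[|X(\theta,U)|^2]<\infty$. For $n\in\Z$ let $\bX^\theta(n)=(X(\theta,U_{n+k}))_{k\le0}$. For $\bx\in\IH^d$ and $j\in\N$ let $\bX^{\bx,\theta}(j)$ be the history whose $k$-th entry is $X(\theta,U_{j+k})$ if $j+k>0$ and $x_{j+k}$ otherwise. The \emph{Adam vector field} $f$ and the \emph{martingale correction} $\Psi_\theta$ are given by
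\begin{equation}\label{eq:Psi}
f(\theta)=\E[g(\bX^\theta(0))]
\qquad\text{and}\qquad
\Psi_\theta(\bx)=\sum_{j=1}^\infty\E\bigl[g(\bX^{\bx,\theta}(j))-f(\theta)\bigr].
\end{equation}
\end{defi}

The series defining $\mu$ and $\Psi_\theta$ converge by Lemmas~\ref{le:g} and~\ref{le:Psi}. In \cite{DJ26} the same formulas are used on an $\ell^1$-space with weights comparable to $\beta^{-k/2}$. That space is contained in $\IH^d$, so $f$, $\Psi$, and the matrix $\Gamma$ below agree with those of \cite{DJ26}.

\begin{theorem}[CLT for the averaged Adam optimizer]\label{thm}
Let $\theta^*\in\R^d$, let $V$ be a neighbourhood of $\theta^*$, and let $\cK\in(0,\infty)$, $\lambda\in(0,1]$, $H\in\R^{d\times d}$. Assume the following.
\begin{enumerate}[label=(\alph*)]
\item\label{a} \emph{Innovations.} For all $\theta,\theta'\in V$,
\begin{equation}
\E[|X(\theta,U)|^2]^{1/2}\le\cK
\quad\text{and}\quad
\E[|X(\theta,U)-X(\theta',U)|^2]^{1/2}\le\cK|\theta-\theta'| .
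\end{equation}
\item\label{b} \emph{Attractor.} All eigenvalues of $H$ have negative real part, and for all $\theta\in V$,
\begin{equation}
|f(\theta)-H(\theta-\theta^*)|\le\cK|\theta-\theta^*|^{1+\lambda}.
\end{equation}
\item\label{c} \emph{Step-sizes.} As $n\to\infty$,
\begin{equation}\label{eq:steps}
\gamma_n-\gamma_{n+1}=o(\gamma_n^2)
\qquad\text{and}\qquad
\sum_{k=1}^n\gamma_k^{(1+\lambda)/2}=o(\sqrt n).
\end{equation}
\end{enumerate}
Fix $n_0\in\N_0$, let $\bar\theta_n=\frac1{n-n_0}\sum_{k=n_0+1}^n\theta_k$ for $n>n_0$, and put
\begin{equation}
\cD_n=g(\bX^{\theta^*}(n))+\Psi_{\theta^*}(\bX^{\theta^*}(n))-\Psi_{\theta^*}(\bX^{\theta^*}(n-1)),
\qquad
\Gamma=\E[\cD_1\cD_1^\dagger].
\end{equation}
Then, in probability on the event $\Omega_0=\{\lim_{n\to\infty}\theta_n=\theta^*\}$,
\begin{equation}\label{eq:linear}
\sqrt n\,(\bar\theta_n-\theta^*)+\frac{1}{\sqrt n}\sum_{k=1}^nH^{-1}\cD_k\to0 .
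\end{equation}
Moreover, for every event $A\subset\Omega_0$ with $\P(A)>0$ one has, under $\P(\,\cdot\mid A)$,
\begin{equation}\label{eq:clt}
\sqrt n\,(\bar\theta_n-\theta^*)\Rightarrow\cN\bigl(0,H^{-1}\Gamma(H^{-1})^\dagger\bigr).
\end{equation}
\end{theorem}

\subsection{Context discussion and literature review}

Theorem~\ref{thm} contains the main result of \cite{DJ26} (Theorem~2.6 there). That result assumes \ref{a} with an exponent $p>2$ in place of $2$. It also assumes that $\P(|X^{(i)}(\theta,U)|^2\ge\delta)\ge q$ for some $\delta>0$, some $q>1-\beta$, and all $i$ and $\theta\in V$. Its other hypotheses are \ref{b} and \ref{c}.

Several ideas below are due to Dereich \& Jentzen. The description of Adam through histories, and the boundedness and Lipschitz continuity of $g$, come from \cite{DJ24}. The correction $\Psi$, which follows Gordin~\cite{Gor}, and the comparison with the stationary sequence $(\cD_n)$ come from \cite{DJ26}. We prove everything we need about these objects.

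The decisive difference is Lemma~\ref{le:g}. Second derivatives of $g$ are also computed in the proof of \cite[Lemma~3.4]{DJ26}, but the last summand of the formula there lacks the factor $\mu(\bz)$. The resulting bound contains $\|\bz\|^{-1}$, which leads to the inverse moment analysis in \cite[Lemmas~3.5--3.7]{DJ26}. Since $|\mu(\bz)|$ is at most a multiple of $\|\bz\|$, the missing factor cancels this singularity.

The remaining devices are classical. Poisson equations for stochastic approximation with Markovian noise are developed in \cite{BMP}; see \cite{CCGGR,LLCZ} for Lipschitz estimates of their solutions. Adding the solution to the iterate is the perturbed state method (cf.\ \cite{KY}). The recursive inequality in Proposition~\ref{prop:mse} is of the type studied by Chung~\cite{Chu}, and summation by parts is a standard tool for averaged SGD (cf.\ \cite{BM}).

Fort~\cite{For} proves a general averaging CLT for controlled Markov dynamics, conditionally on the limit point. It requires a twice continuously differentiable mean field and square summable step-sizes, and for Markovian noise the regularity of the Poisson equation is a hypothesis. It therefore does not yield Theorem~\ref{thm}.

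CLTs for Adam variants with time-dependent damping factors appear in \cite{BB,AH1}. Closer in method is the preprint \cite{AH2} of An \& Huo, which obtains limit theorems for averaged Adam-type iterates with dependent data. It also uses a Gordin decomposition, together with a projected recursion, bounded coboundary terms, and conditioning on a confinement event. Here the coboundary terms are controlled only in $L^2$.

\subsection{Sketch of the proof of the main result}

Let $\theta^*=0$ and ignore localisation. Up to an exponentially small error, $Z_n$ equals $g(\bX(n))$, where $\bX(n)$ is the history of innovations at time $n$. Smoothness of $g$ makes $\Psi_\theta$ Lipschitz continuous in $\theta$. Since Adam moves by $O(\gamma_n)$ per step, the corrected iterate $Y_n=\theta_n+\gamma_{n+1}\Psi_{\theta_n}(\bX(n))$ satisfies
\begin{equation}\label{eq:sketch}
\frac{Y_n-Y_{n-1}}{\gamma_n}=f(\theta_{n-1})+\Delta M_n+R_n,
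\end{equation}
with martingale differences $\Delta M_n$ and with $R_n=O(\gamma_n)$ in $L^2$.

We use \eqref{eq:sketch} twice. The usual computation for SGD gives $\E[|\theta_n|^2]=O(\gamma_n)$. Then we sum \eqref{eq:sketch} over time. The left-hand side contributes $O(\gamma_n^{-1/2})=o(\sqrt n)$. On the right-hand side we may replace $f(\theta_{k-1})$ by $H\theta_{k-1}$ and $\Delta M_k$ by $\cD_k$. This gives \eqref{eq:linear}.

\section{The martingale correction}\label{sec:corr}

From now on the assumptions of Theorem~\ref{thm} are in force. After a translation we may assume that $\theta^*=0$; note that $f(0)=0$ by \ref{b}. We write $C$ for finite deterministic constants that may change from line to line. They never depend on time indices or on the arguments of $g$ and $\Psi$.

\begin{lemma}\label{le:g}
The function $g$ is bounded and Lipschitz continuous on $\IH^d$, and its derivative is Lipschitz continuous. In particular, for all $\by,\by',\bh,\bh'\in\IH^d$,
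\begin{equation}\label{eq:four}
\bigl|g(\by+\bh)-g(\by)-g(\by'+\bh')+g(\by')\bigr|
\le C\bigl(\|\bh-\bh'\|+\|\bh\|\,\|\by-\by'\|\bigr).
\end{equation}
\end{lemma}

\begin{proof}
For the first assertion it suffices to consider $d=1$. Since $\alpha^2<\beta$, the Cauchy--Schwarz inequality gives
\begin{equation}
|\mu(\bz)|\le a\|\bz\|,\qquad\text{where }a=(1-\alpha)\bigl[(1-\beta)(1-\alpha^2/\beta)\bigr]^{-1/2}.
\end{equation}
Hence $|g|\le a$. Away from the origin the function $s=\|\bz\|$ is smooth. Its derivatives in the directions of unit vectors $\bh,\bh'$ satisfy $|\partial_{\bh}s|\le1$ and $|\partial_{\bh'}\partial_{\bh}s|\le1/s$. For $\bz\neq0$ we have
\begin{align}
\partial_{\bh}g(\bz)&=\frac{\mu(\bh)}{\epsilon+s}-\frac{\mu(\bz)\,\partial_{\bh}s}{(\epsilon+s)^2},\label{eq:Dg}\\
\partial_{\bh'}\partial_{\bh}g(\bz)&=-\frac{\mu(\bh)\,\partial_{\bh'}s+\mu(\bh')\,\partial_{\bh}s+\mu(\bz)\,\partial_{\bh'}\partial_{\bh}s}{(\epsilon+s)^2}
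+\frac{2\mu(\bz)\,\partial_{\bh}s\;\partial_{\bh'}s}{(\epsilon+s)^3}.
\end{align}
As $|\mu(\bz)|\le as$, these expressions are bounded in modulus by $2a/\epsilon$ and $5a/\epsilon^2$, respectively.

At the origin $g(\bz)=\mu(\bz)/\epsilon+O(s^2)$, so $Dg(0)=\mu/\epsilon$, and \eqref{eq:Dg} shows that $Dg$ is continuous there. A line segment passes through the origin at most once. Integrating along segments therefore shows that $g$ and $Dg$ are Lipschitz continuous.

For $\bh'=\bh$, the left-hand side of \eqref{eq:four} equals
\[
\Bigl|\int_0^1\bigl(Dg(\by+t\bh)-Dg(\by'+t\bh)\bigr)\bh\,\dd t\Bigr|\le C\|\bh\|\,\|\by-\by'\| .
\]
Replacing $g(\by'+\bh)$ by $g(\by'+\bh')$ costs at most $C\|\bh-\bh'\|$.
\end{proof}

\begin{lemma}\label{le:Psi}
For all $\theta,\theta'\in V$ and $\bx,\bx'\in\IH^d$ the series in \eqref{eq:Psi} converges absolutely, and
\begin{gather}
|\Psi_\theta(\bx)|\le C(1+\|\bx\|),\label{eq:growth}\\
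|\Psi_\theta(\bx)-\Psi_{\theta'}(\bx')|\le C\bigl(\|\bx-\bx'\|+(1+\|\bx\|)\,|\theta-\theta'|\bigr),\label{eq:lip}\\
\E\bigl[g(\bX^{\bx,\theta}(1))+\Psi_\theta(\bX^{\bx,\theta}(1))\bigr]=f(\theta)+\Psi_\theta(\bx).\label{eq:poisson}
\end{gather}
\end{lemma}

\begin{proof}
Define the shift $S$ by $(S\bx)_0=0$ and $(S\bx)_k=x_{k+1}$ for $k<0$, so that $\|S\bx\|=\sqrt\beta\,\|\bx\|$. Fix $j\in\N$ and put
\[
\by=\bX^\theta(j),\qquad\bh=S^j(\bx-\bX^\theta(0)).
\]
Then $\bX^{\bx,\theta}(j)=\by+\bh$ and $f(\theta)=\E[g(\by)]$. The $j$-th summand in \eqref{eq:Psi} is thus
\[
\psi_j(\theta,\bx)=\E[g(\by+\bh)-g(\by)].
\]
Define $\by',\bh'$ in the same way from $\theta',\bx'$. By \ref{a},
\begin{gather*}
\E[\|\bh\|^2]^{1/2}\le\beta^{j/2}(\|\bx\|+\cK),\qquad
\E[\|\by-\by'\|^2]^{1/2}\le\cK|\theta-\theta'|,\\
\E[\|\bh-\bh'\|]\le\beta^{j/2}\bigl(\|\bx-\bx'\|+\cK|\theta-\theta'|\bigr).
\end{gather*}
Lemma~\ref{le:g} and the Cauchy--Schwarz inequality now give
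\begin{gather*}
|\psi_j(\theta,\bx)|\le C\beta^{j/2}(1+\|\bx\|),\\
|\psi_j(\theta,\bx)-\psi_j(\theta',\bx')|\le C\beta^{j/2}\bigl(\|\bx-\bx'\|+(1+\|\bx\|)|\theta-\theta'|\bigr).
\end{gather*}
Summing over $j$ proves absolute convergence, \eqref{eq:growth}, and \eqref{eq:lip}.

Conditioning on $U_1$ shows that $\E[\psi_j(\theta,\bX^{\bx,\theta}(1))]=\psi_{j+1}(\theta,\bx)$. By dominated convergence, $\E[\Psi_\theta(\bX^{\bx,\theta}(1))]=\Psi_\theta(\bx)-\psi_1(\theta,\bx)$, which is \eqref{eq:poisson}.
\end{proof}

\begin{lemma}\label{le:mart}
Let $(\vartheta_n)_{n\in\Z}$ be an $(\cF_n)$-adapted process with values in $V$, and put
\begin{align}
\bX(n)&=\bigl(X(\vartheta_{n+k-1},U_{n+k})\bigr)_{k\le0},\label{eq:Xn}\\
\Delta M_n&=g(\bX(n))-f(\vartheta_{n-1})+\Psi_{\vartheta_{n-1}}(\bX(n))-\Psi_{\vartheta_{n-1}}(\bX(n-1)).\label{eq:dM}
\end{align}
Then $\E[\|\bX(n)\|^2]\le\cK^2$, and $(\Delta M_n)$ is an $L^2$-bounded sequence of martingale differences for $(\cF_n)$. Taking $\vartheta_n\equiv0$ shows that the same is true of $(\cD_n)$.
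\end{lemma}

\begin{proof}
Since $U_n$ is independent of $\cF_{n-1}$, assumption \ref{a} gives $\E[|X(\vartheta_{n-1},U_n)|^2]\le\cK^2$. This bounds $\bX(n)$ in $L^2$, and then \eqref{eq:growth} and the boundedness of $g$ and $f$ bound $\Delta M_n$. Given $\cF_{n-1}$, the history $\bX(n)$ has the law of $\bX^{\bx,\theta}(1)$ with $(\bx,\theta)=(\bX(n-1),\vartheta_{n-1})$. Hence $\E[\Delta M_n\mid\cF_{n-1}]=0$ by \eqref{eq:poisson}.
\end{proof}

\section{Technical estimates}\label{sec:tech}

\begin{lemma}\label{le:steps}
One has $\gamma_n\to0$, $\sum_{k=1}^n\gamma_k=o(\sqrt n)$, $\gamma_{n-1}/\gamma_n=1+o(\gamma_n)$, and $n\gamma_n\to\infty$.
\end{lemma}

\begin{proof}
The first two claims follow from the second condition in \eqref{eq:steps}, since $(\gamma_n)$ is decreasing and $\gamma_k\le C\gamma_k^{(1+\lambda)/2}$. The first condition then gives $\gamma_n/\gamma_{n-1}\to1$ and hence $\gamma_n^{-1}-\gamma_{n-1}^{-1}\to0$. Multiplying by $\gamma_{n-1}$ yields the third claim, and summing yields $\gamma_n^{-1}=o(n)$.
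\end{proof}

We next localise the algorithm. The matrix $Q=\int_0^\infty e^{tH^\dagger}e^{tH}\,\dd t$ is positive definite and solves $H^\dagger Q+QH=-I$. Write $\langle x,y\rangle_Q=x^\dagger Qy$ and let $|\cdot|_Q$ be the associated norm. By \ref{b}, $2\langle\theta,f(\theta)\rangle_Q=-|\theta|^2+O(|\theta|^{2+\lambda})$. We can therefore fix $c>0$ and a closed ball $B\subset V$ of positive radius centered at $0$ such that
\begin{equation}\label{eq:drift}
2\langle\theta,f(\theta)\rangle_Q\le-c\,|\theta|_Q^2\qquad\text{for all }\theta\in B.
\end{equation}

Fix $N,K\in\N$; from here on the constants $C$ may depend on them. For $n\ge N$ let
\begin{equation}
A_n=\bigl\{|m_N|+|v_N|+\|\bX^0(N)\|\le K\bigr\}\cap\{\theta_N,\dots,\theta_n\in B\}\in\cF_n,
\end{equation}
and let $A_\infty=\bigcap_{n\ge N}A_n$. Put $\vartheta_n=\ind_{A_n}\theta_n$ for $n\ge N$ and $\vartheta_n=0$ for $n<N$. This process is adapted and $B$-valued. We define $\bX(n)$ and $\Delta M_n$ from it by \eqref{eq:Xn} and \eqref{eq:dM}. Note that $\bX(N)=\bX^0(N)$.

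\begin{lemma}\label{le:Z}
For $n>N$ one has, on $A_{n-1}$,
\begin{equation}
|Z_n-g(\bX(n))|\le C\gamma_n\qquad\text{and}\qquad|\theta_n-\theta_{n-1}|\le C\gamma_n .
\end{equation}
\end{lemma}

\begin{proof}
Fix a coordinate and suppress it in the notation. On $A_{n-1}$ the pairs $(m_j,v_j)$ and $(\mu(\bX(j)),\|\bX(j)\|^2)$ obey the same affine recursion \eqref{eq:adam} for $N<j\le n$. Both are bounded by $C$ at $j=N$. With $s=\|\bX(n)\|$ it follows that
\[
|m_n-\mu(\bX(n))|\le C\beta^{n/2}\qquad\text{and}\qquad|v_n-s^2|\le C\beta^n .
\]
Let $\hat s=(v_n/(1-\beta^n))^{1/2}$. Since $\hat s^2-v_n=\beta^n\hat s^2$, we get
\[
|\hat s-s|\le|\hat s^2-s^2|^{1/2}\le C\beta^{n/2}(\epsilon+\hat s).
\]
As $g$ is bounded, this gives
\[
|Z_n-g(\bX(n))|=\Bigl|\frac{m_n-\mu(\bX(n))}{\epsilon+\hat s}+g(\bX(n))\,\frac{s-\hat s}{\epsilon+\hat s}\Bigr|\le C\beta^{n/2}.
\]
Both claims follow, because $n\gamma_n\to\infty$ implies $\beta^{n/2}\le C\gamma_n$.
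\end{proof}

For $n\ge N$ define the \emph{corrected iterate}
\begin{equation}
Y_n=\vartheta_n+\ind_{A_n}\gamma_{n+1}\Psi_{\vartheta_n}(\bX(n)).
\end{equation}

\begin{prop}\label{prop:mse}
There are random vectors $R_n$ with $\E[|R_n|^2]\le C\gamma_n^2$ such that, for $n>N$,
\begin{equation}\label{eq:rec}
Y_n=\ind_{A_n}\Bigl(Y_{n-1}+\gamma_n\bigl(f(\vartheta_{n-1})+\Delta M_n+R_n\bigr)\Bigr).
\end{equation}
Moreover, for $n\ge N$,
\begin{equation}\label{eq:mse}
\E[|Y_n|^2]+\E[|\vartheta_n|^2]\le C\gamma_{n+1}.
\end{equation}
\end{prop}

\begin{proof}
Both sides of \eqref{eq:rec} vanish off $A_n$. On $A_n$ we have $\vartheta_n-\vartheta_{n-1}=\gamma_nZ_n$, so by \eqref{eq:dM} the identity holds with
\[
R_n=\ind_{A_n}\Bigl(Z_n-g(\bX(n))+\frac{\gamma_{n+1}}{\gamma_n}\Psi_{\vartheta_n}(\bX(n))-\Psi_{\vartheta_{n-1}}(\bX(n))\Bigr).
\]
Lemma~\ref{le:Z}, the bound $|\gamma_{n+1}/\gamma_n-1|\le C\gamma_n$, \eqref{eq:growth}, and \eqref{eq:lip} give $|R_n|\le C\gamma_n(1+\|\bX(n)\|)$. Hence $\E[|R_n|^2]\le C\gamma_n^2$ by Lemma~\ref{le:mart}.

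Similarly, \eqref{eq:growth} gives
\begin{equation}\label{eq:close}
\E[|Y_n-\vartheta_n|^2]\le C\gamma_{n+1}^2 .
\end{equation}
Thus $Y_n$, $\vartheta_n$, $f(\vartheta_n)$, $\Delta M_n$, and $R_n/\gamma_n$ are all bounded in $L^2$. Let $a_n=\E[|Y_n|_Q^2]$. We drop the indicator in \eqref{eq:rec} and expand the square. The mixed term of $Y_{n-1}$ and $\Delta M_n$ has mean zero, and that of $Y_{n-1}$ and $\gamma_nR_n$ has mean $O(\gamma_n^2)$. Using \eqref{eq:close}, then \eqref{eq:drift}, then \eqref{eq:close} again, we obtain
\begin{align*}
a_n&\le a_{n-1}+2\gamma_n\E[\langle Y_{n-1},f(\vartheta_{n-1})\rangle_Q]+C\gamma_n^2\\
&\le a_{n-1}-c\gamma_n\E[|\vartheta_{n-1}|_Q^2]+C\gamma_n^2
\;\le\;(1-c\gamma_n)\,a_{n-1}+C\gamma_n^2 .
\end{align*}
Since $\gamma_{n-1}/\gamma_n=1+o(\gamma_n)$, it follows for all large $n$ that
\[
\frac{a_n}{\gamma_n}\le\Bigl(1-\frac{c\gamma_n}2\Bigr)\frac{a_{n-1}}{\gamma_{n-1}}+C\gamma_n
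\le\max\Bigl\{\frac{a_{n-1}}{\gamma_{n-1}},\frac{2C}c\Bigr\}.
\]
So $a_n/\gamma_n$ is bounded. Together with \eqref{eq:close} and $\gamma_n\le C\gamma_{n+1}$ this proves \eqref{eq:mse}.
\end{proof}

\section{A martingale CLT}\label{sec:clt}

We use the following special case of the stable martingale CLT \cite[Corollary~3.1]{HH}. Let $(\xi_k)_{k\in\N}$ be real, square integrable martingale differences for $(\cF_k)$, and let $\sigma\ge0$ be a constant. Suppose that, in probability and for every $\eta>0$,
\begin{equation}\label{eq:HH}
\frac1n\sum_{k=1}^n\E[\xi_k^2\mid\cF_{k-1}]\to\sigma^2
\quad\text{and}\quad
\frac1n\sum_{k=1}^n\E\bigl[\xi_k^2\ind_{\{|\xi_k|>\eta\sqrt n\}}\bigm|\cF_{k-1}\bigr]\to0 .
\end{equation}
Then $\E[\ind_A\exp(\mathrm i\,n^{-1/2}\sum_{k=1}^n\xi_k)]\to\P(A)\,e^{-\sigma^2/2}$ for every event $A$.

\begin{prop}\label{prop:clt}
For every event $A$ with $\P(A)>0$ one has $n^{-1/2}\sum_{k=1}^n\cD_k\Rightarrow\cN(0,\Gamma)$ under $\P(\,\cdot\mid A)$.
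\end{prop}

\begin{proof}
Let $u\in\R^d$. By Lemma~\ref{le:mart}, the variables $\xi_k=u^\dagger\cD_k$ are square integrable martingale differences. Both $\xi_k$ and $\E[\xi_k^2\mid\cF_{k-1}]$ are fixed measurable functions of the shifted i.i.d.\ sequence $(U_{k+j})_{j\le0}$. The ergodic theorem thus gives the first condition in \eqref{eq:HH} with $\sigma^2=u^\dagger\Gamma u$. The second average in \eqref{eq:HH} has expectation $\E[\xi_1^2\ind_{\{|\xi_1|>\eta\sqrt n\}}]\to0$. Hence the characteristic functions under $\P(\,\cdot\mid A)$ converge to that of $\cN(0,\Gamma)$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We keep $N$ and $K$ fixed until the last step. Divide \eqref{eq:rec} by $\gamma_n$ and sum over time. On $A_\infty$ this gives
\begin{equation}\label{eq:sum}
\begin{aligned}
\sum_{k=N+1}^n(H\vartheta_{k-1}+\cD_k)
&=\sum_{k=N+1}^n\frac{Y_k-Y_{k-1}}{\gamma_k}
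-\sum_{k=N+1}^n\bigl(f(\vartheta_{k-1})-H\vartheta_{k-1}+R_k\bigr)\\
&\qquad-\sum_{k=N+1}^n(\Delta M_k-\cD_k).
\end{aligned}
\end{equation}
The three sums on the right are defined on all of $\Omega$. We show that each is $o(\sqrt n)$ in $L^1$.

\medskip
\emph{1. The increments.} Summation by parts shows that the first sum equals
\[
\frac{Y_n}{\gamma_{n+1}}-\frac{Y_N}{\gamma_{N+1}}-\sum_{k=N+1}^n\bigl(\gamma_{k+1}^{-1}-\gamma_k^{-1}\bigr)Y_k .
\]
By \eqref{eq:mse} we have $\E[|Y_k|]\le C\gamma_{k+1}^{1/2}$, and since $(\gamma_k)$ is decreasing,
\[
0\le\gamma_{k+1}^{1/2}\bigl(\gamma_{k+1}^{-1}-\gamma_k^{-1}\bigr)\le2\bigl(\gamma_{k+1}^{-1/2}-\gamma_k^{-1/2}\bigr).
\]
These bounds telescope, so the $L^1$-norm of the first sum is at most $C\gamma_{n+1}^{-1/2}$. This is $o(\sqrt n)$ because $n\gamma_n\to\infty$.

\medskip
\emph{2. The remainders.} By \ref{b}, Jensen's inequality, and Proposition~\ref{prop:mse},
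\[
\E\bigl[|f(\vartheta_{k-1})-H\vartheta_{k-1}+R_k|\bigr]
\le\cK\,\E[|\vartheta_{k-1}|^2]^{(1+\lambda)/2}+C\gamma_k
\le C\gamma_k^{(1+\lambda)/2}+C\gamma_k .
\]
The sum of these bounds is $o(\sqrt n)$ by \ref{c} and Lemma~\ref{le:steps}.

\medskip
\emph{3. The martingale differences.} By Lemma~\ref{le:mart}, the terms $\Delta M_k-\cD_k$ are orthogonal in $L^2$. It therefore suffices to show that they tend to zero in $L^2$. Put $\zeta_j=1+\|\bX^0(j)\|$. The Lipschitz continuity of $g$, the bound $|f(\theta)|\le C|\theta|$ on $B$, and \eqref{eq:lip} give
\[
|\Delta M_k-\cD_k|\le C\sum_{j\in\{k-1,k\}}\bigl(\|\bX(j)-\bX^0(j)\|+\zeta_j\,|\vartheta_{k-1}|\bigr).
\]
The process $(\vartheta_n)$ is bounded and tends to zero in $L^2$ by \eqref{eq:mse}. By \ref{a} and dominated convergence,
\[
\E[\|\bX(j)-\bX^0(j)\|^2]\le\cK^2(1-\beta)\sum_{\ell=0}^\infty\beta^\ell\,\E[|\vartheta_{j-\ell-1}|^2]\to0
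\qquad\text{as }j\to\infty .
\]
The $\zeta_j$ are identically distributed and square integrable. For every $L>0$ we have
\[
\E[\zeta_j^2|\vartheta_{k-1}|^2]\le L^2\,\E[|\vartheta_{k-1}|^2]+C\,\E[\zeta_0^2\ind_{\{\zeta_0>L\}}].
\]
Letting first $k\to\infty$ and then $L\to\infty$ completes this step.

\medskip
\emph{4. Conclusion.} On $A_\infty$ we have $\vartheta_k=\theta_k\in B$ for all $k\ge N$. There the left-hand side of \eqref{eq:sum} differs from $(n-n_0)H\bar\theta_n+\sum_{k=1}^n\cD_k$ by an almost surely bounded sequence. By Steps 1--3,
\[
\frac{n-n_0}{\sqrt n}\,H\bar\theta_n+\frac1{\sqrt n}\sum_{k=1}^n\cD_k\to0\qquad\text{in probability on }A_\infty .
\]
The matrix $H$ is invertible, $(n-n_0)/n\to1$, and $n^{-1/2}\sum_{k=1}^n\cD_k$ is bounded in $L^2$. Hence \eqref{eq:linear} holds in probability on $A_\infty$.

Now let $N$ and $K$ vary. On $\Omega_0$ the iterates stay in $B$ from some time $N$ on, and $|m_N|+|v_N|+\|\bX^0(N)\|$ is almost surely finite for every $N$. The countably many events $A_\infty$ thus cover $\Omega_0$ up to a null set, and finitely many of them cover it up to arbitrarily small probability. So \eqref{eq:linear} holds in probability on $\Omega_0$. Finally, \eqref{eq:clt} follows from \eqref{eq:linear}, Proposition~\ref{prop:clt}, and Slutsky's lemma under $\P(\,\cdot\mid A)$. \qed

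\end{document}
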